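\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sbridge}{sb}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}

\begin{document}
\title{Batzies-Welker Matchings and Bridge-Friendly Ideals}
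\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chau and Kara proved that edge ideals of weighted oriented forests and non-classic cycles are bridge-friendly and have Batzies-Welker matchings. We extend both conclusions. We show that a monomial ideal and all of its colons by monomials have Batzies-Welker matchings if and only if, over $\FF_2$, the Betti numbers of each of these ideals sum to at most one in every multidegree. This leads to a complete classification of the weighted oriented graphs whose edge ideals have such a matching. For unweighted graphs, the condition is that no induced cycle has length divisible by three. We also prove that both conclusions hold for a class of ideals containing the facet ideals of all simplicial forests. Finally, we construct minimal Morse resolutions for chordal graphs and weighted oriented cactus graphs, and we determine which weighted oriented cycles have minimal Barile-Macchia resolutions.
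\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $I$ be a monomial ideal in $R=\Bbbk[x_1,\ldots,x_N]$. The Taylor resolution of $R/I$ has one basis element for each set of minimal generators of $I$, and it is usually far from minimal. Batzies and Welker \cite{BW02} showed that a \emph{homogeneous acyclic matching} on these sets produces a smaller cellular resolution, called a \emph{Morse resolution}, whose basis consists of the unmatched sets. Some ideals have no minimal cellular resolution \cite{Vel08}, so one would like to know when a matching reaches the minimal one.

Building on work of Barile and Macchia \cite{BM20}, Chau and Kara \cite{CK24} attached a matching to every total ordering of the generators, and they singled out two conditions which force minimality. An ideal is \emph{bridge-friendly} if, for some ordering, their algorithm never discards a pair that it has proposed. A matching is \emph{Batzies-Welker} if distinct unmatched sets have distinct least common multiples. Their main theorem states that edge ideals of weighted oriented forests and of non-classic weighted oriented cycles are bridge-friendly and have Batzies-Welker matchings \cite[Sections 3 and 4]{CK24}.

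Several other families have been treated since. Both conclusions hold for path ideals of paths \cite{CKW24}. Edge ideals of rooted hypertrees have minimal Barile-Macchia resolutions \cite{CHM26}, and closed neighborhood ideals of trees are bridge-friendly \cite{JRS25}. Chau, H\`a and Maithani classified the chordal graphs \cite{CHM24} and the connected unicyclic graphs \cite{CHM26} with bridge-friendly edge ideals. Minimal Morse resolutions are also known for cycles \cite{AFG20,CKW24}, for co-chordal graphs and graphs on at most eight vertices \cite{CHM26}, and for some families obtained from Betti splittings \cite{AAM25}.

Our first result is a criterion for arbitrary monomial ideals. If $I$ has a Batzies-Welker matching, then $\sum_i\beta_{i,p}(R/I)\le 1$ for every multidegree $p$ and every field. We prove a converse: all the ideals $I:u$, where $u\notin I$ is a monomial, have Batzies-Welker matchings if and only if they all satisfy this inequality over $\FF_2$ (Theorem \ref{thm:main}). The field $\FF_2$ cannot be replaced by $\mathbb{Q}$ (Example \ref{ex:rp2}). We call these ideals \emph{spherical}, since the squarefree ones correspond to the $\FF_2$-spherical complexes of Faridi and Holleben \cite{FH23}.

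Our second result concerns the Barile-Macchia algorithm itself. We define \emph{nested} orderings by a condition on triples of generators. An ideal with such an ordering is bridge-friendly, its Barile-Macchia matching is Batzies-Welker, and its critical sets are given by a greedy rule (Theorem \ref{thm:nested}). The squarefree nested ideals are exactly the facet ideals of simplicial forests. This theorem contains the main theorem of \cite{CK24}, as well as the results above on path ideals of paths, rooted hypertrees and closed neighborhood ideals of trees (Remark \ref{rem:cover}).

A \emph{weighted oriented graph} $\D$ is an orientation of a finite simple graph together with positive integer weights $\w(x)$ on the vertices. Its edge ideal $I(\D)$ has a generator $xy^{\w(y)}$ for each edge directed from $x$ to $y$. Combining our criterion with a theorem of Kim \cite{Kim22}, we determine all $\D$ for which $I(\D)$ has a Batzies-Welker matching (Theorem \ref{thm:graphic} and Corollary \ref{cor:oriented}). In particular, the edge ideal of a graph has one if and only if the graph has no induced cycle of length divisible by three. The same construction gives minimal Morse resolutions for all chordal graphs and all weighted oriented cactus graphs (Theorem \ref{thm:cactus}).

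The matchings in these last results need not come from the Barile-Macchia algorithm, and this cannot be avoided. For graphs of girth at least seven, only nested ideals are bridge-friendly (Theorem \ref{thm:girth}). Moreover, the edge ideal of an $n$-cycle has no minimal Barile-Macchia resolution when $n\ge 11$ (Theorem \ref{thm:cycles}). This settles the cycles left open in \cite[Section 4.3]{CK24}.

Section \ref{sec:BW} gives the background, the construction of our matchings, and the criterion. Nested ideals are treated in Section \ref{sec:nested} and weighted oriented graphs in Section \ref{sec:graphs}. Section \ref{sec:comparison} compares the two constructions, and Section \ref{sec:final} lists some open questions.

\section{Batzies-Welker matchings}\label{sec:BW}

\subsection{Preliminaries}

Throughout, $I$ is a proper monomial ideal with minimal monomial generating set $\G(I)$. We identify multidegrees with monomials, write $\deg_x m$ for the exponent of $x$ in $m$, and set
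\[
b_p(I)=\sum_i\beta_{i,p}(R/I).
\]
We abbreviate $\sigma\cup\{e\}$ and $\sigma\setminus\{e\}$ to $\sigma\cup e$ and $\sigma\setminus e$.

Let $\A$ be a family of subsets of a finite set. Draw an arrow $\sigma\to\sigma\setminus e$ whenever $e\in\sigma$ and both sets lie in $\A$. An \emph{acyclic matching} on $\A$ is a set of pairwise disjoint arrows whose reversal creates no directed cycle. The unmatched members of $\A$ are \emph{critical}. An acyclic matching on the family of all subsets of $\G(I)$ is \emph{homogeneous} if matched sets have the same least common multiple.

\begin{theorem}[{\cite{BW02}; see \cite[Theorem 2.3 and Corollary 2.4]{CK24}}]\label{thm:BW}
A homogeneous acyclic matching induces a cellular free resolution of $R/I$ with one basis element, of homological degree $|\sigma|$ and multidegree $\lcm(\sigma)$, for each critical set $\sigma$. Hence at least $b_p(I)$ critical sets have least common multiple $p$, and the resolution is minimal if and only if equality holds for all $p$.
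\end{theorem}

A homogeneous acyclic matching is \emph{Batzies-Welker} if no two critical sets have the same least common multiple. Its Morse resolution is then minimal over every field \cite[Theorem 2.6]{CK24}. We combine matchings with the standard patchwork lemma; see \cite[Theorem 11.10]{Koz08}.

\begin{lemma}\label{lem:patch}
Let $\varphi$ be an order-preserving or order-reversing map from $\A$ to a poset. A union of acyclic matchings on the fibers of $\varphi$ is an acyclic matching on $\A$.
\end{lemma}

\begin{proof}
The map $\varphi$ is monotone along a directed cycle, so the cycle lies in one fiber.
\end{proof}

Taking $\varphi=\lcm$ lets us work in one multidegree at a time. We use the following language.

\begin{definition}
A \emph{set system} $H$ consists of finite sets $V$ and $E$ and a subset $T_e\subseteq V$ for each $e\in E$. Empty and repeated subsets are allowed. For $\sigma\subseteq E$ and $Y\subseteq Z\subseteq V$, put
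\[
U(\sigma)=V\setminus\bigcup_{e\in\sigma}T_e,\qquad
\C_H[Y,Z]=\{\sigma\subseteq E: Y\subseteq U(\sigma)\subseteq Z\}.
\]
We call $\sigma$ a \emph{cover} if $U(\sigma)=\emptyset$. The \emph{minor} $H[Y,Z]$ has vertex set $V\setminus Z$ and subsets $T_e\setminus Z$, indexed by those $e\in E$ with $T_e\cap Y=\emptyset$.
\end{definition}

The covers of $H[Y,Z]$ are the members of $\C_H[Y,Z]$, and $H[Y,Z][Y',Z']=H[Y\cup Y',Z\cup Z']$. The covers of $H$ span a chain complex over $\Bbbk$, namely the augmented chain complex of the simplex on $E$ modulo the span of the non-covers. Let $b(H)$ be the total dimension of its homology. Let $c(H)$ be the least number of critical sets of an acyclic matching on the covers. We write $b_H[Y,Z]$ and $c_H[Y,Z]$ for these invariants of $H[Y,Z]$. A complex and its homology have dimensions of the same parity, so
\begin{equation}\label{eq:parity}
b_H[Y,Z]\equiv|\C_H[Y,Z]|\pmod 2 .
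\end{equation}

For a monomial $p$, define the set system $H_p$ by
\[
V=\supp(p),\qquad E=\{m\in\G(I): m\mid p\},\qquad T_m=\{x\in V:\deg_x m=\deg_x p\}.
\]
Its covers are the subsets of $\G(I)$ with least common multiple $p$. Computing Tor with the Taylor resolution gives $b(H_p)=b_p(I)$. By Lemma \ref{lem:patch} and Theorem \ref{thm:BW}, we have the following.

\begin{lemma}\label{lem:local}
If $c(H_p)\le 1$ for all $p$, then $I$ has a Batzies-Welker matching. If $c(H_p)\le b(H_p)$ for all $p$, then $R/I$ has a minimal Morse resolution.
\end{lemma}

The Taylor complex of any finite list of monomials is a resolution, even if the list is redundant. Write $\x^W=\prod_{v\in W}v$. For a set system $H$, it follows that $b(H)=b_{\x^V}(I_H)$, where $I_H=(\x^{T_e}:e\in E)\subseteq\Bbbk[V]$. Hochster's formula \cite[Corollary 5.12]{MS05} then gives
\begin{equation}\label{eq:hochster}
b(H)=\sum_i\dim_\Bbbk\widetilde H_i(\Ind(H);\Bbbk),
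\end{equation}
where $\Ind(H)$ is the complex of subsets of $V$ containing no $T_e$. We regard a graph $G$ as a set system, so that $\Ind(G)$ is its independence complex. A graph is \emph{ternary} if it has no induced cycle of length divisible by three. Let $P_n$ and $C_n$ be the path and the cycle on $n$ vertices.

\begin{theorem}\label{thm:ind}
The following hold.
\begin{enumerate}
\item[(a)] \cite{Koz99} The complex $\Ind(P_n)$ is contractible if $n\equiv1\pmod 3$, and it is homotopy equivalent to $S^{j-1}$ if $n\in\{3j-1,3j\}$. Also, $\Ind(C_{3j})\simeq S^{j-1}\vee S^{j-1}$.
\item[(b)] \cite[Theorem 1.1]{Kim22} If $G$ is ternary, then $\Ind(G)$ is contractible or homotopy equivalent to a sphere.
\end{enumerate}
\end{theorem}

Part (b) strengthens results of Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS20} and of Wu and Zhang \cite{WZ20} on conjectures of Kalai and Meshulam.

\subsection{Peeling a generator}

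Our matchings are built by repeating one step. It is in the spirit of decision trees \cite{Jon05} and of the pruning in \cite{AFG20}. Its useful feature is the freedom to order the set $T_e$.

\begin{lemma}[Peeling Lemma]\label{lem:peel}
Let $H$ be a set system and $e\in E$. List the elements of $T_e$ in any order $v_1,\ldots,v_k$, where $k\ge0$, and put $Z_i=\{v_1,\ldots,v_i\}$. Then
\[
c(H)\le\sum_{i=1}^k c_H[\{v_i\},Z_i].
\]
\end{lemma}

\begin{proof}
If $\sigma$ is a cover, then $U(\sigma\setminus e)\subseteq T_e$. Let $\varphi(\sigma)$ be the largest $i$ with $v_i\in U(\sigma\setminus e)$, or $0$ if there is none. The map $\varphi$ is order-reversing.

The fiber $\varphi^{-1}(0)$ is the union of the pairs $\{\tau,\tau\cup e\}$, where $\tau$ is a cover not containing $e$. We match these pairs. This matching is acyclic by Lemma \ref{lem:patch}, applied to $\sigma\mapsto\sigma\setminus e$.

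Let $i\ge1$. Every $\sigma\in\varphi^{-1}(i)$ contains $e$, and $\sigma\setminus e\in\C_H[\{v_i\},Z_i]$. Conversely, let $\tau\in\C_H[\{v_i\},Z_i]$. Then $e\notin\tau$ because $v_i\in T_e$, and $\tau\cup e$ is a cover because $Z_i\subseteq T_e$. Thus $\tau\mapsto\tau\cup e$ is an isomorphism of directed graphs from $\C_H[\{v_i\},Z_i]$ to $\varphi^{-1}(i)$. Transfer an optimal matching along each of these isomorphisms and apply Lemma \ref{lem:patch} to $\varphi$.
\end{proof}

\begin{example}
Let $I=(xy,yz,zw,wx)$ and $p=xyzw$. Take $e=xy$, $v_1=x$ and $v_2=y$. There are seven covers. In $\varphi^{-1}(0)$, the sets $\{yz,wx\}$ and $\{yz,zw,wx\}$ are matched with their unions with $xy$. The fiber $\varphi^{-1}(2)$ consists of $\{xy,zw\}$ and $\{xy,zw,wx\}$, which can be matched with each other. The only member of $\varphi^{-1}(1)$ is $\{xy,yz,zw\}$, and it is the only critical cover.
\end{example}

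\subsection{Spherical ideals}

In this subsection, homology and Betti numbers are taken over $\FF_2$ unless stated otherwise. The matchings that we obtain do not depend on a field.

\begin{definition}
A set system $H$ is \emph{spherical} if $b_H[Y,Z]\le1$ for all $Y\subseteq Z\subseteq V$. A monomial ideal $I$ is \emph{spherical} if $b_q(I:u)\le 1$ for all monomials $u$ and $q$.
\end{definition}

The condition is automatic for $u\in I$, since then $R/(I:u)=0$. Note also that minors of spherical set systems are spherical.

\begin{lemma}\label{lem:colon}
The ideal $I$ is spherical if and only if $H_p$ is spherical for every monomial $p$.
\end{lemma}

\begin{proof}
Write $m:u=m/\gcd(m,u)$. The monomials $m:u$ with $m\in\G(I)$ generate $I:u$, and those indexed by $\sigma\subseteq\G(I)$ have least common multiple $\lcm(\sigma):u$. By the Taylor resolution of this list, $b_q(I:u)$ is the total dimension of the homology of the complex spanned by
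\[
\A(u,q)=\{\sigma\subseteq\G(I):\ \lcm(\sigma):u=q\}.
\]
Given $p$ and $Y\subseteq Z\subseteq\supp(p)$, comparing exponents shows that $\C_{H_p}[Y,Z]=\A(u,q)$ for
\[
u=\prod_{x\in Y}x^{\deg_xp-1}\prod_{x\in Z\setminus Y}x^{\deg_xp},\qquad q=\prod_{x\notin Z}x^{\deg_xp}.
\]
Conversely, given $u$ and $q$, we have $\A(u,q)=\C_{H_{uq}}[\emptyset,\supp(u)\setminus\supp(q)]$.
\end{proof}

The next lemma tells us how to order $T_e$. It is the only step that depends on the field.

\begin{lemma}\label{lem:key}
Let $H$ be spherical with $b(H)=0$, and let $e\in E$ with $T_e\ne\emptyset$. Then $b_H[\{v\},\{v\}]=0$ for some $v\in T_e$.
\end{lemma}

\begin{proof}
Let $S=\FF_2[V]$, and let $\mathcal T$ be the Taylor complex of the list $(\x^{T_f})_{f\in E}$. Its basis element $\sigma$ has multidegree $\x^{V\setminus U(\sigma)}$. As a multigraded complex, $\mathcal T\cong\mathcal F\oplus\mathcal E$, where $\mathcal F$ is the minimal free resolution of $S/I_H$ and $\mathcal E$ is split exact. A homogeneous basis of $\mathcal F$ has only squarefree multidegrees, and exactly $b_H[W,W]\le1$ of its elements have multidegree $\x^{V\setminus W}$. Call $W\subseteq V$ \emph{present} if $b_H[W,W]=1$, and denote the corresponding basis element by $\varepsilon_W$. Then
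\[
\partial\varepsilon_W=\sum_{W'\supsetneq W\text{ present}}a(W,W')\,\x^{W'\setminus W}\varepsilon_{W'},\qquad a(W,W')\in\FF_2 .
\]

Fix $Y\subseteq Z\subseteq V$ and put $q=\x^{V\setminus Y}$. Consider the additive functor on multigraded $S$-modules
\[
\Phi(F)=F_q\Big/\sum_{v\in V\setminus Z}vF_{q/v}.
\]
It sends a free module with one generator of multidegree $\x^{V\setminus W}$ to $\FF_2$ if $Y\subseteq W\subseteq Z$, and to zero otherwise. Thus $\Phi(\mathcal T)$ is the complex spanned by $\C_H[Y,Z]$. The complex $M[Y,Z]=\Phi(\mathcal F)$ has a basis indexed by the present sets $W$ with $Y\subseteq W\subseteq Z$, and its differential has coefficients $a(W,W')$. Since $\Phi(\mathcal E)$ is exact,
\begin{equation}\label{eq:model}
\dim H_*(M[Y,Z])=b_H[Y,Z]\le 1 .
\end{equation}
In particular,
\begin{equation}\label{eq:adjacent}
a(W,W\cup v)=1\quad\text{whenever $v\notin W$ and both $W$ and $W\cup v$ are present},
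\end{equation}
because otherwise $M[W,W\cup v]$ would have two-dimensional homology.

Suppose that the lemma fails. Then every one-element subset of $T_e$ is present, while $\emptyset$ is not. We claim that every nonempty subset of $T_e$ is present. If not, let $W$ be a minimal nonempty subset which is not present. Then $|W|\ge2$, and the basis of $M[\emptyset,W]$ is indexed by all nonempty proper subsets of $W$.
\begin{itemize}
\item Suppose $|W|=2$. The two indexing sets are incomparable, so the differential is zero and the homology has dimension two.
\item Suppose $|W|\ge3$. Any two nonempty proper subsets of $W$ are connected through such subsets by adding or removing one element at a time. By \eqref{eq:adjacent}, there is an integer $d$ such that $\varepsilon_{W'}$ has homological degree $d-|W'|$ for all these subsets $W'$. Hence the coefficients in \eqref{eq:adjacent} are the only nonzero ones in $M[\emptyset,W]$. This is therefore the unreduced cochain complex, over $\FF_2$, of the boundary of the simplex on $W$. Its cohomology has dimension two.
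\end{itemize}
Both cases contradict \eqref{eq:model}, which proves the claim.

Now $M[\emptyset,T_e]$ has dimension $2^{|T_e|}-1$, so $b_H[\emptyset,T_e]$ is odd. On the other hand, adding or removing $e$ is an involution of $\C_H[\emptyset,T_e]$ without fixed points. By \eqref{eq:parity}, $b_H[\emptyset,T_e]$ is even, a contradiction.
\end{proof}

\begin{proposition}\label{prop:perfect}
If $H$ is spherical, then $c(H)\le b(H)$.
\end{proposition}

\begin{proof}
We use induction on $|V|$. If $E=\emptyset$, then there is at most one cover and $c(H)=b(H)$. If some $T_e$ is empty, then $c(H)=0$ by Lemma \ref{lem:peel}. These cases include $V=\emptyset$.

Otherwise, fix $e\in E$. We construct an ordering $v_1,\ldots,v_k$ of $T_e$ such that, with $Z_0=\emptyset$,
\begin{equation}\label{eq:telescope}
b_H[\emptyset,Z_{i-1}]=b_H[\emptyset,Z_i]+b_H[\{v_i\},Z_i]\qquad(1\le i\le k).
\end{equation}
Suppose that $Z=Z_{i-1}\subsetneq T_e$ has been chosen. For every $v\in T_e\setminus Z$, we have
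\[
\C_H[\emptyset,Z\cup v]=\C_H[\emptyset,Z]\sqcup\C_H[\{v\},Z\cup v].
\]
The three corresponding values of $b_H$ lie in $\{0,1\}$, and their sum is even by \eqref{eq:parity}. If $b_H[\emptyset,Z]=1$, then \eqref{eq:telescope} holds for every choice of $v_i$. If $b_H[\emptyset,Z]=0$, apply Lemma \ref{lem:key} to the minor $H[\emptyset,Z]$ and its nonempty subset $T_e\setminus Z$. We obtain $v_i\in T_e\setminus Z$ with $b_H[\{v_i\},Z\cup v_i]=0$, and then all three terms of \eqref{eq:telescope} vanish.

Each minor $H[\{v_i\},Z_i]$ is spherical and has fewer vertices than $H$. Lemma \ref{lem:peel}, the induction hypothesis and \eqref{eq:telescope} give
\[
c(H)\le\sum_{i=1}^k b_H[\{v_i\},Z_i]=b(H)-b_H[\emptyset,T_e]\le b(H).\qedhere
\]
\end{proof}

The three-term relation used above is familiar from \cite{Kim22,FH23}; the additional ingredient is Lemma \ref{lem:key}. By \eqref{eq:parity}, every choice in the construction can be made by counting covers modulo two.

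\begin{theorem}\label{thm:main}
The following are equivalent for a monomial ideal $I$.
\begin{enumerate}
\item[(a)] For every monomial $u\notin I$, the ideal $I:u$ has a Batzies-Welker matching.
\item[(b)] The ideal $I$ is spherical. That is, over $\FF_2$ we have $\sum_i\beta_{i,q}(R/(I:u))\le1$ for all monomials $u$ and $q$.
\end{enumerate}
In particular, a spherical ideal has a Batzies-Welker matching, and hence a minimal cellular resolution over every field.
\end{theorem}

\begin{proof}
Theorem \ref{thm:BW} over $\FF_2$ shows that (a) implies (b). Assume (b). By Lemma \ref{lem:colon} and Proposition \ref{prop:perfect}, we have $c(H_p)\le1$ for all $p$. So $I$ has a Batzies-Welker matching by Lemma \ref{lem:local}. Since $(I:u):u'=I:uu'$, the ideals $I:u$ are also spherical, and (a) follows.
\end{proof}

\begin{example}\label{ex:rp2}
Let $I$ be the Stanley-Reisner ideal of the six-vertex triangulation $\Delta$ of $\mathbb{RP}^2$. By Hochster's formula, each nonzero $b_q(I:u)$ is the total reduced Betti number of an induced subcomplex of a link in $\Delta$. The links of nonempty faces are pentagons, pairs of points, or $\{\emptyset\}$. Each nonempty proper induced subcomplex of $\Delta$ is a simplex or is homotopy equivalent to a circle. Finally, $\Delta$ is $\mathbb Q$-acyclic. Thus the inequalities in (b) hold over $\mathbb Q$. Over $\FF_2$, however, $b_{x_1\cdots x_6}(I)=2$, so $I$ has no Batzies-Welker matching.
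\end{example}

Here is an application in arbitrary degrees. The \emph{incidence graph} of a set system is the bipartite graph on $V\sqcup E$ joining each $e$ to the elements of $T_e$. For a squarefree ideal, we use the supports of its minimal generators.

\begin{corollary}\label{cor:incidence}
A squarefree monomial ideal with a ternary incidence graph has a Batzies-Welker matching.
\end{corollary}

\begin{proof}
Let $H$ be a minor of some $H_p$, and let $B$ be its incidence graph. Up to isolated vertices, $B$ is an induced subgraph of the incidence graph of the ideal, so $B$ is ternary. The faces of $\Ind(B)$ are the sets $\sigma\sqcup W$ with $\sigma\subseteq E$ and $W\subseteq U(\sigma)$. Those with $U(\sigma)\neq\emptyset$ span a subcomplex of the augmented chain complex. Filter it by $|\sigma|$. The successive quotients are sums of shifted augmented chain complexes of nonempty simplices, so this subcomplex is exact. The quotient by it is the complex of covers of $H$. Hence $b(H)=b(B)\le1$ by \eqref{eq:hochster} and Theorem \ref{thm:ind}(b). Now apply Lemma \ref{lem:colon} and Theorem \ref{thm:main}.
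\end{proof}

\section{Minimal Free Resolutions of Nested Ideals}\label{sec:nested}

We now turn to the Barile-Macchia matching of a total ordering $>$ on $\G(I)$. Let $\sigma\subseteq\G(I)$. A \emph{bridge} of $\sigma$ is an $m\in\sigma$ with $\lcm(\sigma\setminus m)=\lcm(\sigma)$, and $\sbridge(\sigma)$ is the smallest bridge. A \emph{gap} of $\sigma$ is an $m\in\G(I)\setminus\sigma$ dividing $\lcm(\sigma)$. We call a gap $m$ \emph{admissible} if $\sbridge(\sigma\cup m)=m$. By \cite[Proposition 2.21]{CK24}, these are the true gaps that dominate no bridge, in the terminology of that paper. We only need the following description of the matching.

\begin{theorem}[{\cite[Theorem 2.24]{CK24}}]\label{thm:types}
Call $\sigma$ \emph{potentially-type-2} if it has a bridge and no admissible gap. Group the potentially-type-2 sets according to $\sigma\setminus\sbridge(\sigma)$. The Barile-Macchia matching consists of one arrow $\sigma\to\sigma\setminus\sbridge(\sigma)$ from each group, namely the one with the smallest $\sbridge(\sigma)$. The targets of these arrows are exactly the sets with an admissible gap.
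\end{theorem}

The ideal is \emph{bridge-friendly} with respect to $>$ if every group has just one member. In that case the critical sets are the sets with no bridge and no admissible gap, and the resolution is minimal \cite[Theorem 2.29]{CK24}.

\begin{definition}
A total ordering on $\G(I)$ is \emph{nested} if there are no generators $m,m_1,m_2$ with $m_1,m_2>m$ and variables $x,y$ such that
\begin{equation}\label{eq:pattern}
\deg_xm_1=\deg_xm>\deg_xm_2\qquad\text{and}\qquad\deg_ym_2=\deg_ym>\deg_ym_1 .
\end{equation}
The ideal $I$ is \emph{nested} if it has such an ordering.
\end{definition}

\begin{lemma}\label{lem:chain}
Let $>$ be nested, and let $m\in\G(I)$ divide $p$. In $H_p$, the sets $T_m\cap T_{m'}$ with $m'>m$ form a chain under inclusion.
\end{lemma}

\begin{proof}
Otherwise there are generators $m_1,m_2>m$ dividing $p$, and variables $x\in(T_m\cap T_{m_1})\setminus T_{m_2}$ and $y\in(T_m\cap T_{m_2})\setminus T_{m_1}$. These satisfy \eqref{eq:pattern}.
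\end{proof}

\begin{definition}\label{def:greedy}
Fix a monomial $p$ and scan the generators dividing $p$ in increasing order. Keep $m$ unless $N_r\subseteq T_m$ for some $r$ kept earlier. When $m$ is kept, let $N_m$ be the set of elements of $T_m$ lying in no $T_r$ with $r$ kept earlier. The generators that are kept form the \emph{greedy set} $\rho_p$.
\end{definition}

\begin{example}
Order the generators of $I=(xy^2,wx,zw,yz)$ by $xy^2<wx<zw<yz$, and let $p=xy^2zw$. The sets $T_m$ are $\{x,y\}$, $\{w,x\}$, $\{z,w\}$ and $\{z\}$. The third generator is discarded. Thus $\rho_p=\{xy^2,wx,yz\}$, and the sets $N_r$ are $\{x,y\}$, $\{w\}$ and $\{z\}$.
\end{example}

\begin{theorem}\label{thm:nested}
Let $>$ be a nested ordering on $\G(I)$. Then $I$ is bridge-friendly with respect to $>$, and the corresponding Barile-Macchia matching is Batzies-Welker. A critical set with least common multiple $p$ exists if and only if the sets $N_r$, for $r\in\rho_p$, are nonempty and have union $\supp(p)$. In that case the critical set is $\rho_p$, and $\beta_{|\rho_p|,p}(R/I)=1$. All other multigraded Betti numbers vanish.
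\end{theorem}

\begin{proof}
For bridge-friendliness we use the analysis of Chau, H\`a and Maithani \cite[Section 2.4]{CHM24}. Suppose that $\tau\cup m_1$ and $\tau\cup m_2$ are potentially-type-2, with smallest bridges $m_1>m_2$ not in $\tau$. Work in $H_p$ for $p=\lcm(\tau)$. The gap $m_2$ of $\tau\cup m_1$ is not admissible, so $\tau\cup\{m_1,m_2\}$ has a bridge $m<m_2$. Then $m\in\tau$, and $m$ is a bridge of neither $\tau\cup m_1$ nor $\tau\cup m_2$.

Since $m$ is not a bridge of $\tau\cup m_2$, some $x\in T_m$ lies in no other $T_{m'}$ with $m'\in\tau\cup m_2$. Since $m$ is a bridge of $\tau\cup\{m_1,m_2\}$, we get $x\in(T_m\cap T_{m_1})\setminus T_{m_2}$. In the same way, there is $y\in(T_m\cap T_{m_2})\setminus T_{m_1}$. This contradicts Lemma \ref{lem:chain}. Hence $I$ is bridge-friendly.

Now let $\rho$ be critical with $\lcm(\rho)=p$. Then $\rho$ has no bridge and no admissible gap. For $r\in\rho$, put
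\[
N'_r=T_r\setminus\bigcup_{r'\in\rho,\ r'<r}T_{r'} .
\]
We claim that a generator $m$ dividing $p$ lies outside $\rho$ if and only if $N'_r\subseteq T_m$ for some $r\in\rho$ with $r<m$. If such an $r$ exists and $m\in\rho$, then $r$ is a bridge of $\rho$, which is impossible. Conversely, suppose that $m\notin\rho$. The gap $m$ is not admissible, so $\rho\cup m$ has a bridge $r<m$. Thus $N'_r$ is covered by the sets $T_r\cap T_{m'}$ with $m'\in\rho\cup m$ and $m'>r$. By Lemma \ref{lem:chain}, one of these sets contains $N'_r$. The corresponding $m'$ is not in $\rho$, since $r$ is not a bridge of $\rho$. So $m'=m$, which proves the claim.

By induction along the ordering, the claim gives $\rho=\rho_p$ and $N'_r=N_r$. Hence the matching is Batzies-Welker. The sets $N_r$ are nonempty because $\rho$ has no bridge, and their union is $\supp(p)$ because $\rho$ is a cover.

Finally, suppose that the sets $N_r$ are nonempty and have union $\supp(p)$. Then $\lcm(\rho_p)=p$. If $r$ were a bridge of $\rho_p$, Lemma \ref{lem:chain} would give $N_r\subseteq T_{m'}$ for some $m'\in\rho_p$ with $m'>r$, and $m'$ would have been discarded. If $m$ is a gap of $\rho_p$, then $N_r\subseteq T_m$ for some $r\in\rho_p$ with $r<m$. This $r$ is a bridge of $\rho_p\cup m$, so $m$ is not admissible. Therefore $\rho_p$ is critical. The Betti numbers follow from Theorem \ref{thm:BW}.
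\end{proof}

A facet $F$ of a simplicial complex is a \emph{leaf} if it is the only facet, or if one of its intersections with the other facets contains all the rest. It is a \emph{good leaf} if these intersections form a chain. The complex is a \emph{simplicial forest} if every nonempty collection of its facets has a leaf. Every nonempty simplicial forest has a good leaf \cite[Corollary 3.4]{HHTZ08}. To a monomial $m$ we attach two sets of pure powers:
\[
P(m)=\{x^j:1\le j\le\deg_xm\},\qquad L(m)=\{x^{\deg_xm}:x\in\supp(m)\}.
\]
The first is the support of the polarization of $m$.

\begin{proposition}\label{prop:forest}
If the sets $P(m)$, for $m\in\G(I)$, are the facets of a simplicial forest, then $I$ is nested. The same holds for the sets $L(m)$. A squarefree ideal is nested if and only if it is the facet ideal of a simplicial forest.
\end{proposition}

\begin{proof}
Let $F$ stand for $P$ or $L$. Remove good leaves one at a time, and declare generators removed earlier to be smaller. For each $m$, the sets $F(m)\cap F(m')$ with $m'>m$ then form a chain. If \eqref{eq:pattern} held, then $x^{\deg_xm}$ would lie in $F(m)\cap F(m_1)$ but not in $F(m_2)$, while $y^{\deg_ym}$ would lie in $F(m)\cap F(m_2)$ but not in $F(m_1)$. So the ordering is nested.

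Conversely, let $I$ be squarefree and nested. Apply Lemma \ref{lem:chain} with $p=x_1\cdots x_N$. It shows that the smallest member of any nonempty collection of facets is a leaf of that collection.
\end{proof}

\begin{corollary}\label{cor:simplicial}
The facet ideal of a simplicial forest is bridge-friendly and has a Barile-Macchia matching which is Batzies-Welker.
\end{corollary}

Erey and Faridi \cite{EF14} proved the numerical consequence that $b_p(I)\le1$ for these ideals. Corollary \ref{cor:simplicial} supplies a minimal cellular resolution with an explicit basis.

\begin{definition}
We call $I$ \emph{graphic} if each minimal generator involves at most two variables. Its \emph{support graph} has the variables as vertices, with $x$ and $y$ adjacent if some minimal generator has support $\{x,y\}$. Its \emph{level graph} has as vertices the powers $x^a$, $a\geq1$, dividing $\lcm(\G(I))$, with $x^a$ and $y^b$ adjacent if $x\ne y$ and $x^ay^b\in\G(I)$. A \emph{weighting} of a graph $G$ is an ideal with one generator $x^ay^b$, where $a,b\ge1$, for each edge $\{x,y\}$ of $G$, and no other generators.
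\end{definition}

Every $I(\D)$ is a weighting of the underlying graph of $\D$. A weighting of a cycle is \emph{classic} if each variable has the same exponent in the two generators containing it. This is equivalent to the definition in \cite{CK24}, which asks that each generator divide the least common multiple of its two neighbors.

\begin{remark}\label{rem:cover}
Theorem \ref{thm:nested} and Proposition \ref{prop:forest} contain the following earlier results.
\begin{enumerate}
\item[(a)] A graphic ideal whose level graph is a forest is nested. For a weighting of $G$, a cycle in the level graph gives a closed trail in $G$. There is no such trail if $G$ is a forest. If $G$ is a cycle, the trail is all of $G$, and the weighting is classic. So all weightings of forests and all non-classic weightings of cycles are nested. This recovers the main theorem of \cite{CK24}.
\item[(b)] The edges of a rooted hypertree are paths leading away from the root of a tree. In any collection of such paths, take one whose first vertex is farthest from the root. It meets the others in initial segments of itself, so it is a leaf. This covers the rooted hypertrees of \cite{CHM26} and the path ideals of paths in \cite{CKW24}.
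\item[(c)] The closed neighborhoods of a strongly chordal graph form a totally balanced hypergraph \cite{Far83}. Hence the minimal ones are the facets of a simplicial forest \cite[Theorem 3.2]{HHTZ08}. This extends the theorem of \cite{JRS25} from trees to strongly chordal graphs.
\end{enumerate}
\end{remark}

\section{Minimal Free Resolutions of Edge Ideals of Weighted Oriented Graphs}\label{sec:graphs}

In this section we apply the results of Section \ref{sec:BW} to graphic ideals. The field is arbitrary.

Let $H$ be a set system in which each $T_e$ has at most two elements and the two-element subsets are distinct. If $I$ is graphic, then every minor of $H_p$ has this form. Let $K$ be the set of vertices $v$ such that $T_e=\{v\}$ for some $e$. Let $\Gamma(H)$ be the graph on $V\setminus K$ whose edges are the two-element sets $T_e$ disjoint from $K$.

\begin{lemma}\label{lem:reduce}
If some $T_e$ is empty, then $b(H)=c(H)=0$. Otherwise, $b(H)=b(\Gamma(H))$ and $c(H)\le c(\Gamma(H))$.
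\end{lemma}

\begin{proof}
In the first case $I_H$ is the unit ideal, and Lemma \ref{lem:peel} applies with $k=0$. In the second case $\Ind(H)=\Ind(\Gamma(H))$, so \eqref{eq:hochster} gives the equality. If $T_e=\{v\}$, then Lemma \ref{lem:peel} gives $c(H)\le c_H[\{v\},\{v\}]$. This minor is obtained by deleting $v$ and all subsets containing it. Repeating this for all $v\in K$ leads to $\Gamma(H)$.
\end{proof}

\subsection{Classic cycles and Batzies-Welker matchings}

\begin{definition}
An \emph{induced classic cycle} of $I$ of length $n\ge3$ is a sequence $y_1,\ldots,y_n$ of positive powers of distinct variables such that the members of $\G(I)$ dividing $y_1\cdots y_n$ are exactly $y_1y_2,\ldots,y_{n-1}y_n,y_ny_1$.
\end{definition}

\begin{theorem}\label{thm:graphic}
The following are equivalent for a graphic ideal $I$.
\begin{enumerate}
\item[(a)] The ideal $I$ has a Batzies-Welker matching.
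\item[(b)] We have $\sum_i\beta_{i,p}(R/I)\le1$ for every monomial $p$.
\item[(c)] The ideal $I$ has no induced classic cycle of length divisible by three.
\item[(d)] The ideal $I$ is spherical.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} gives (d)$\Rightarrow$(a), and Theorem \ref{thm:BW} gives (a)$\Rightarrow$(b). Suppose that $y_1,\ldots,y_n$ is an induced classic cycle with $3\mid n$, and put $p=y_1\cdots y_n$. Then $H_p$ is the graph $C_n$, so $b_p(I)=2$ by Theorem \ref{thm:ind}(a). This proves (b)$\Rightarrow$(c).

Assume (c), and let $H=H_p[Y,Z]$. By Lemma \ref{lem:colon}, we must show that $b(H)\le1$ over $\FF_2$. By Lemma \ref{lem:reduce} and Theorem \ref{thm:ind}(b), we may assume that none of the subsets of $H$ is empty, and it suffices to show that $\Gamma(H)$ is ternary.

Let $W$ be the vertex set of an induced cycle of $\Gamma(H)$. Put $y_x=x^{\deg_xp}$ for $x\in W$, and let $q=\prod_{x\in W}y_x$. Since $I$ is graphic, each edge $\{x,x'\}$ of the cycle comes from the generator $y_xy_{x'}$. Conversely, let $m\in\G(I)$ divide $q$. Then $m\mid p$ and $T_m\subseteq W$. As $W\cap Z=\emptyset$, the set $T_m$ appears unchanged in $H$. It is not empty by assumption, and it is not a singleton because $W\cap K=\emptyset$. So $T_m=\{x,x'\}$ is an edge of the induced cycle, and $m=y_xy_{x'}$. Thus the $y_x$ form an induced classic cycle of $I$, and (c) gives $3\nmid|W|$.
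\end{proof}

Let $C$ be a cycle in the underlying graph of $\D$. A vertex is a \emph{source of $C$} if both of its edges in $C$ leave it, and a \emph{sink of $C$} if both enter it.

\begin{corollary}\label{cor:oriented}
The ideal $I(\D)$ has a Batzies-Welker matching if and only if the underlying graph of $\D$ has no cycle $C$ with all of the following properties:
\begin{enumerate}
\item[(i)] the length of $C$ is divisible by three;
\item[(ii)] every vertex of $C$ of weight at least two is a source or a sink of $C$;
\item[(iii)] every chord of $C$ points to a source of $C$ of weight at least two.
\end{enumerate}
In particular, the edge ideal of a graph $G$ has a Batzies-Welker matching if and only if $G$ is ternary.
\end{corollary}

\begin{proof}
The exponent of $x$ is $1$ in the generator of an edge leaving $x$, and it is $\w(x)$ in the generator of an edge entering $x$. So the generators along $C$ have the form $y_iy_{i+1}$ exactly when (ii) holds. In that case the power attached to $x$ is $x^{\w(x)}$, unless $x$ is a source of weight at least two, when it is $x$. Hence the generator of a chord fails to divide $\prod_iy_i$ exactly when the chord points to such a source. Conditions (ii) and (iii) therefore describe the induced classic cycles, and Theorem \ref{thm:graphic} applies.
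\end{proof}

\begin{example}
Let $\D$ be any orientation of a complete graph, with all weights at least two. A cycle satisfying (i) and (ii) alternates between sources and sinks and has length at least six. The chord joining two of its sinks violates (iii). Hence $I(\D)$ has a Batzies-Welker matching.
\end{example}

\subsection{Chordal graphs and cactus graphs}

The Peeling Lemma also gives minimal resolutions for ideals with no Batzies-Welker matching. By a \emph{cactus} we mean a graph, possibly disconnected, in which each edge lies on at most one cycle. Let $N[u]$ denote the closed neighborhood of $u$. The splitting at a neighbor of a simplicial vertex used below is well known; compare \cite{HVT08}.

\begin{proposition}\label{prop:cactus}
If $G$ is chordal or a cactus, then $c(G)\le b(G)$.
\end{proposition}

\begin{proof}
Both classes are closed under induced subgraphs, and we use induction on the number of vertices. If $G$ has no vertices, then $c(G)=b(G)=1$. If $G$ has an isolated vertex, then it has no covers and $c(G)=b(G)=0$. Assume that neither case holds.

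Let $u$ be any vertex and $v$ a neighbor of $u$. Apply Lemma \ref{lem:peel} to the edge $\{u,v\}$ with $v_1=u$ and $v_2=v$. The first minor is $G-u$. The second has no empty subsets, and its graph $\Gamma$ is $G-N[u]$. By Lemma \ref{lem:reduce} and induction,
\[
c(G)\le c(G-u)+c(G-N[u])\le b(G-u)+b(G-N[u]).
\]
The link and the deletion of $u$ in $\Ind(G)$ are $\Ind(G-N[u])$ and $\Ind(G-u)$. By the Mayer-Vietoris sequence, the right side equals $b(G)$ if the inclusion
\[
\iota\colon\Ind(G-N[u])\to\Ind(G-u)
\]
is zero on reduced homology. It remains to find such a vertex $u$.

Suppose that the neighbors of some vertex $z$ form a clique, and let $u$ be one of them. Then $N[z]\subseteq N[u]$, so $\iota$ factors through a cone with apex $z$. Such a vertex $z$ exists if $G$ is chordal or has a vertex of degree one.

In the remaining case, $G$ is a cactus of minimum degree at least two. An end block of $G$ is then a cycle $u,z_1,\ldots,z_k$ with $k\ge2$, in which each $z_j$ has degree two in $G$. The path $z_1,\ldots,z_k$ is a component of $G-u$, and its part in $G-N[u]$ is the possibly empty path $z_2,\ldots,z_{k-1}$. Thus $\iota$ is the join of $\Ind(P_{k-2})\to\Ind(P_k)$ with another inclusion. By Theorem \ref{thm:ind}(a), either one of these two complexes is contractible, or they have the homotopy types of spheres of different dimensions. The map between them is therefore zero on reduced homology. By the K\"unneth formula, so is $\iota$.
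\end{proof}

\begin{theorem}\label{thm:cactus}
Let $I$ be a graphic ideal whose level graph is chordal or whose support graph is a cactus. Then $R/I$ has a minimal Morse resolution. In particular, this holds for the edge ideals of all chordal graphs and of all weighted oriented cactus graphs.
\end{theorem}

\begin{proof}
We may assume that $p$ divides $\lcm(\G(I))$, since otherwise $H_p$ has no covers. The graph $\Gamma(H_p)$ is a subgraph of the support graph. The map $x\mapsto x^{\deg_xp}$ also identifies it with an induced subgraph of the level graph. So it is chordal or a cactus. Lemma \ref{lem:reduce} and Proposition \ref{prop:cactus} give $c(H_p)\le b(H_p)$, and Lemma \ref{lem:local} completes the proof.
\end{proof}

\section{A Comparison}\label{sec:comparison}

We now show that Barile-Macchia matchings cannot give the results of Section \ref{sec:graphs}. First, Theorem \ref{thm:nested} has a converse for graphs without short cycles.

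\begin{theorem}\label{thm:girth}
Let $I$ be a weighting of a graph $G$ with no cycle of length at most six. Then the following are equivalent: $I$ is bridge-friendly; $I$ is nested; the level graph of $I$ is a forest.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:forest} and Theorem \ref{thm:nested}, it suffices to show that $I$ is not bridge-friendly if its level graph has a cycle. Such a cycle gives a closed trail in $G$, so it has at least seven edges. Fix any ordering of $\G(I)$. Choose consecutive vertices $y_1,\ldots,y_6$ on the cycle so that, with $m_i=y_iy_{i+1}$, the generator $m_3$ is the smallest one on the cycle. By the assumption on $G$, the corresponding variables are distinct and induce a path. Hence $m_1,\ldots,m_5$ are the only generators dividing $y_1\cdots y_6$.

Let $\tau=\{m_1,m_3,m_5\}$. The only bridge of $\tau\cup m_2$ is $m_2$, and its only gap is $m_4$. This gap is not admissible, because $m_3<m_4$ is a bridge of $\tau\cup\{m_2,m_4\}$. So $\tau\cup m_2$ is potentially-type-2, and by symmetry so is $\tau\cup m_4$. They lie in the same group, so $I$ is not bridge-friendly.
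\end{proof}

Next we complete the case of cycles. Chau and Kara checked by computer that $I(C_n)$ has a minimal Barile-Macchia resolution for $n\le8$ and $n=10$, and has none for $n=9$ \cite[Section 4.3]{CK24}. We use their computation for the existence statement only.

\begin{theorem}\label{thm:cycles}
A weighting of $C_n$ has a minimal Barile-Macchia resolution if and only if it is non-classic, or $n\le8$, or $n=10$.
\end{theorem}

\begin{proof}
Non-classic weightings are covered by Remark \ref{rem:cover}(a). A classic weighting is obtained from $I(C_n)$ by replacing variables with powers, which does not change bridges or gaps. So it remains to show that $I(C_n)$ has no minimal Barile-Macchia resolution when $n\ge9$ and $n\neq10$.

Suppose that some ordering gives one. Write $m_i=x_ix_{i+1}$, with indices modulo $n$. By Theorem \ref{thm:ind}(a), $b(P_7)=b(P_{10})=0$. Hence no critical set has the product of seven consecutive variables as its least common multiple. If $n\geq 11$, the same holds for ten consecutive variables.

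Call $j$ a \emph{descent} if $m_j>m_{j+1}$. Suppose that $j$ is a descent and $j+2$ is not. The set
\[
\{m_{j-1},m_{j+1},m_{j+2},m_{j+4}\}
\]
has least common multiple $x_{j-1}\cdots x_{j+5}$ and no bridges. Its gaps are $m_j$ and $m_{j+3}$. Adding $m_j$ creates the smaller bridge $m_{j+1}$, and adding $m_{j+3}$ creates the smaller bridge $m_{j+2}$. So the set is critical by Theorem \ref{thm:types}, a contradiction. Thus $j+2$ is a descent whenever $j$ is.

Rotate the indices so that $m_2$ is the largest generator. Then $2$ is a descent and $1$ is not. It follows that $n$ is even and that the descents are exactly the even indices. In particular, $n\ge12$, $m_3<m_4$, and $m_7<m_6,m_8$. Let
\[
\tau=\{m_1,m_2,m_3,m_5,m_7,m_9\},\qquad\text{so that }\lcm(\tau)=x_1\cdots x_{10}.
\]
Let $\{s,t\}=\{6,8\}$. The bridges of $\tau\cup m_s$ are $m_2$ and $m_s$, so its smallest bridge is $m_s$. Its gaps are $m_4$ and $m_t$. Adding $m_4$ creates the smaller bridge $m_3$, and adding $m_t$ creates the smaller bridge $m_7$. Therefore $\tau\cup m_6$ and $\tau\cup m_8$ are potentially-type-2 and lie in the same group. One of them is critical by Theorem \ref{thm:types}, a contradiction.
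\end{proof}

Together with Corollary \ref{cor:oriented}, this separates the two constructions.

\begin{corollary}
If $n\ge11$ and $3\nmid n$, then $I(C_n)$ has a Batzies-Welker matching but no minimal Barile-Macchia resolution.
\end{corollary}

\section{Concluding Remarks and Questions}\label{sec:final}

Being nested is not necessary for bridge-friendliness in general. For instance, $I(C_5)$ and $I(C_6)$ are bridge-friendly \cite[Section 4.3]{CK24}, but they are not nested by Proposition \ref{prop:forest}. So the bound in Theorem \ref{thm:girth} cannot be lowered, and the following case remains.

\begin{question}
Which weightings of graphs of girth at most six are bridge-friendly?
\end{question}

Generalized Barile-Macchia resolutions allow the ordering to vary with the multidegree \cite[Section 5.2]{CK24}, and they resolve all edge ideals of cycles minimally \cite{CKW24}. We do not know whether they can replace the matchings of Section \ref{sec:BW}.

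\begin{question}
Does every spherical ideal have a minimal generalized Barile-Macchia resolution?
\end{question}

For graphs, the cycles $C_{3j}$ are the only minimal obstructions to being spherical. Example \ref{ex:rp2} gives an obstruction of a different kind in degree three.

\begin{question}
Which simplicial complexes fail to be $\FF_2$-spherical although the link and the deletion of every vertex are $\FF_2$-spherical?
\end{question}

\begin{thebibliography}{99}

\bibitem{AAM25} J. \`Alvarez Montaner, M. L. Aparicio Garc\'ia, and A. Mafi, \emph{Morse resolutions of monomial ideals and Betti splittings}, arXiv:2502.02122.

\bibitem{AFG20} J. \`Alvarez Montaner, O. Fern\'andez-Ramos, and P. Gimenez, \emph{Pruned cellular free resolutions of monomial ideals}, J. Algebra \textbf{541} (2020), 126--145.

\bibitem{BM20} M. Barile and A. Macchia, \emph{Minimal cellular resolutions of the edge ideals of forests}, Electron. J. Combin. \textbf{27} (2020), Paper 2.41.

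\bibitem{BW02} E. Batzies and V. Welker, \emph{Discrete Morse theory for cellular resolutions}, J. Reine Angew. Math. \textbf{543} (2002), 147--168.

\bibitem{CHM24} T. Chau, T. H. H\`a, and A. Maithani, \emph{Minimal cellular resolutions of powers of graphs}, arXiv:2404.04380.

\bibitem{CHM26} T. Chau, T. H. H\`a, and A. Maithani, \emph{Monomial ideals with minimal generalized Barile-Macchia resolutions}, Vietnam J. Math. \textbf{54} (2026), 307--324.

\bibitem{CK24} T. Chau and S. Kara, \emph{Barile-Macchia resolutions}, J. Algebraic Combin. \textbf{59} (2024), 413--472; arXiv:2211.04640.

\bibitem{CKW24} T. Chau, S. Kara, and K. Wang, \emph{Minimal cellular resolutions of path ideals}, arXiv:2403.16324.

\bibitem{CSSS20} M. Chudnovsky, A. Scott, P. Seymour, and S. Spirkl, \emph{Proof of the Kalai-Meshulam conjecture}, Israel J. Math. \textbf{238} (2020), 639--661.

\bibitem{EF14} N. Erey and S. Faridi, \emph{Multigraded Betti numbers of simplicial forests}, J. Pure Appl. Algebra \textbf{218} (2014), 1800--1805.

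\bibitem{Far83} M. Farber, \emph{Characterizations of strongly chordal graphs}, Discrete Math. \textbf{43} (1983), 173--189.

\bibitem{FH23} S. Faridi and T. Holleben, \emph{Spherical complexes}, arXiv:2311.07727.

\bibitem{HVT08} H. T. H\`a and A. Van Tuyl, \emph{Monomial ideals, edge ideals of hypergraphs, and their graded Betti numbers}, J. Algebraic Combin. \textbf{27} (2008), 215--245.

\bibitem{HHTZ08} J. Herzog, T. Hibi, N. V. Trung, and X. Zheng, \emph{Standard graded vertex cover algebras, cycles and leaves}, Trans. Amer. Math. Soc. \textbf{360} (2008), 6231--6249.

\bibitem{Jon05} J. Jonsson, \emph{Optimal decision trees on simplicial complexes}, Electron. J. Combin. \textbf{12} (2005), Research Paper 3.

\bibitem{JRS25} A. P. Joseph, A. Roy, and A. Singh, \emph{Barile-Macchia resolutions and the closed neighborhood ideal}, arXiv:2511.22657.

\bibitem{Kim22} J. Kim, \emph{The homotopy type of the independence complex of graphs with no induced cycles of length divisible by 3}, European J. Combin. \textbf{104} (2022), 103534.

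\bibitem{Koz99} D. N. Kozlov, \emph{Complexes of directed trees}, J. Combin. Theory Ser. A \textbf{88} (1999), 112--122.

\bibitem{Koz08} D. N. Kozlov, \emph{Combinatorial algebraic topology}, Springer, 2008.

\bibitem{MS05} E. Miller and B. Sturmfels, \emph{Combinatorial commutative algebra}, Springer, 2005.

\bibitem{Vel08} M. Velasco, \emph{Minimal free resolutions that are not supported by a CW-complex}, J. Algebra \textbf{319} (2008), 102--114.

\bibitem{WZ20} H. Wu and W. Zhang, \emph{The Betti number of the independence complex of ternary graphs}, arXiv:2011.10939.

\end{thebibliography}
\end{document}
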